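\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\z}{\mathfrak{z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\exc}{exc}

\title[Isometric embeddings without geodesic linearity]{Isometric Embeddings of Heisenberg Groups without Geodesic Linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Isometric embeddings between Carnot groups are known to be affine when all infinite geodesics of the target are lines. We obtain the same conclusion in two situations where this criterion does not apply. First, every isometric embedding of a standard sub-Riemannian Heisenberg group into a Carnot group of step three with strictly convex projected norm is affine. Second, isometric embeddings of connected open sets are affine between Heisenberg groups with homogeneous distances, provided that the projected norm of the target is smooth and strongly convex. Among sub-Riemannian Carnot groups of step two, this local rigidity holds exactly for the sources without a Euclidean factor.
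\end{abstract}

\maketitle

\section{Introduction}

An isometric embedding between real normed spaces is affine if it is surjective, or if the target is strictly convex. Both facts have counterparts for Carnot groups, where \emph{affine} means a homogeneous homomorphism followed by a left translation. Surjective isometries are affine by the work of V.\ Kivioja and E.\ Le Donne \cite{KL}. For sub-Finsler distances, Le Donne and A.\ Ottazzi \cite{LO} proved this even for isometries between connected open sets.

For non-surjective maps, Z.\ M.\ Balogh, K.\ F\"assler and H.\ Sobrino \cite{BFS} showed that an isometric embedding of $\R^m$ or $\Hh^m$ into the Heisenberg group $\Hh^n$, all with homogeneous distances, is affine if the target has the \emph{geodesic linearity property}, that is, if its infinite geodesics are lines. Balogh and A.\ Calogero \cite{BC} proved that this property is equivalent to strict convexity of the projected norm on the first layer. E.\ Hakavuori \cite{Ha} extended both results to all targets of step two; for the sub-Riemannian case see also \cite{Ki,HL}.

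These embedding theorems are deduced from the linearity of infinite geodesics. This route is closed in step three, since already the sub-Riemannian Engel group contains infinite geodesics which are not lines \cite{AS}; further examples are studied in \cite{BD}. It is also closed for maps defined only on an open set, since finite geodesics in $\Hh^n$ need not be straight. We show that in both situations rigidity can be recovered from the geometry of the source. Our main result is the following.

\begin{thm}\label{t:intro}
Let $\Hh^m$ carry its standard sub-Riemannian distance or, if $m=1$, any sub-Finsler distance. Let $G$ be a Carnot group of step at most three, with a homogeneous distance whose projected norm is strictly convex. Then every isometric embedding $f:\Hh^m\to G$ is affine.
\end{thm}

The full statement is Theorem \ref{t:main}. It applies to every source of step two with what we call the \emph{turning property}. The idea is to approximate a horizontal line in the source by very long geodesics that turn around. Along their images one can cheaply correct errors in the third layer which cannot be corrected along a line. The technique of correcting the endpoint of a shortcut by inserting short curves comes from \cite{LM,HL}.

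Next we give a local version of \cite[Theorem 4.1]{BFS}. We call a norm \emph{strongly convex} if its square is $C^\infty$ with positive definite Hessian away from the origin.

\begin{thm}\label{t:localHeis}
Let $H$ be a Carnot group of step at most two and rank at least two, for instance $\Hh^m$, with an arbitrary homogeneous distance. Let $\Hh^n$ carry a homogeneous distance whose projected norm is strongly convex. Then every isometric embedding of a connected open subset of $H$ into $\Hh^n$ is the restriction of an affine map.
\end{thm}

For sub-Riemannian distances we can admit all targets of step two, and we find exactly which sources are rigid. We say that $H$ \emph{has a Euclidean factor} if its first layer contains a nonzero central vector.

\begin{thm}\label{t:localSR}
For a sub-Riemannian Carnot group $H$ of step at most two, the following are equivalent:
\begin{enumerate}
\item $H$ has no Euclidean factor;
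\item every isometric embedding of a connected open subset of $H$ into a sub-Riemannian Carnot group of step at most two is the restriction of an affine map.
\end{enumerate}
\end{thm}

No differentiability is assumed in any of these results. Examples show that neither the turning property nor strict convexity can be omitted from Theorem \ref{t:main}, and that strict convexity is not enough for Theorem \ref{t:localHeis}. We do not settle whether Theorem \ref{t:intro} holds for targets of arbitrary step.

\medskip

\noindent\textbf{Structure.} Section \ref{s:prelim} fixes notation and lists the results that we quote. In Section \ref{s:turning} we introduce the turning property and study geodesics in step three. Theorem \ref{t:main} is proved in Section \ref{s:main}, and the two local theorems in Section \ref{s:local}. Section \ref{s:examples} contains examples, and Section \ref{s:final} open questions.

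\section{Preliminaries}\label{s:prelim}

\subsection{Carnot groups and projected norms}
Let $G$ be a Carnot group with stratified Lie algebra $V_1\oplus V_2\oplus\cdots$ and dilations $\delta_\lambda$. Its \emph{rank} is $\dim V_1$, and $\pi:G\to V_1$ denotes the first-layer component of the logarithm. The layers of the source group $H$ are denoted by $W_1,W_2$. A homomorphism is \emph{homogeneous} if it commutes with dilations.

A \emph{homogeneous distance} is a left-invariant metric $d$ with $d(\delta_\lambda p,\delta_\lambda q)=\lambda d(p,q)$. Its \emph{projected norm} on $V_1$ is $\|X\|=d(e,\exp X)$. The \emph{control} of a horizontal curve $\Gamma$ is the derivative $u$ of $\pi\circ\Gamma$. Minimizing the length $\int\|u\|$ defines the \emph{sub-Finsler distance} $d_{SF}$, called \emph{sub-Riemannian} if the norm is Euclidean. A \emph{geodesic} is an isometric embedding of an interval.

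We use the following facts freely; see \cite[Section 2]{BFS} and \cite[Section 2]{Ha}. The map $\pi$ is $1$-Lipschitz, and $d\le d_{SF}$. Every geodesic for $d$ is a geodesic for $d_{SF}$, and its control satisfies $\|u\|=1$ almost everywhere. The horizontal lines $s\mapsto p\exp(sX)$ with $\|X\|=1$ are geodesics.

By Pansu's theorem \cite{Pa}, an isometric embedding $f$ of an open subset of $H$ into $G$ has, at almost every point $p$, a differential
$A(q)=\lim_{\lambda\to0}\delta_{1/\lambda}\big(f(p)^{-1}f(p\,\delta_\lambda q)\big)$.
It is an isometric homogeneous homomorphism.

\begin{lemma}\label{l:affine}
Let $\Omega\subset H$ be open and connected, let $f:\Omega\to G$ be an isometric embedding, and let $X_1,\dots,X_r$ be a basis of $W_1$. Suppose that there are $v_i\in V_1$ such that the image of every segment $s\mapsto p\exp(sX_i)$ in $\Omega$ has control $v_i$. Then $f$ is the restriction of an affine map.
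\end{lemma}

\begin{proof}
Any Pansu differential $A$ of $f$ satisfies $A(\exp sX_i)=\exp sv_i$. Hence $f(p)A(p)^{-1}$ is constant along these segments. By Chow's theorem, any two points of $\Omega$ are joined by a finite chain of them.
\end{proof}

\subsection{Known results on geodesics}

\begin{thm}[{\cite[Theorem 1.5]{HL}}]\label{t:HL}
Let $\Gamma:\R\to G$ be a geodesic in a sub-Finsler Carnot group. If $\pi\circ\Gamma$ is not a geodesic in $V_1$, then it stays within bounded distance of a hyperplane.
\end{thm}

Suppose that $G$ is sub-Riemannian of step at most two, or that $G=\Hh^n$ with a strongly convex norm. Let $g_u$ be the Hessian of $\frac12\|\cdot\|^2$ at $u$. Then for every geodesic segment there is $\mu\in V_2^*$ such that the control solves
\begin{equation}\label{eq:PMP}
g_u(\dot u,w)=\mu([u,w])\quad\text{for all }w\in V_1.
\end{equation}
This is the maximum principle in normal form; see \cite{ABB}, \cite[Section 3]{BC} and \cite[Section 3]{Ha}. In the sub-Riemannian case it reads $\dot u=J_\mu u$, where $\langle J_\mu v,w\rangle=\mu([v,w])$. In that case, conversely, every horizontal curve whose control solves such an equation is locally length minimizing \cite{ABB}.

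\section{The turning property}\label{s:turning}

\begin{definition}
A Lipschitz curve in a vector space is \emph{balanced} if every linear functional which is nondecreasing along it is constant along it. A homogeneous distance on $H$ has the \emph{turning property} if the balanced curves of the form $\pi\circ\sigma$, where $\sigma$ is a geodesic segment through $e$, together span $W_1$.
\end{definition}

Closed curves are balanced. We verify in Example \ref{ex:turning} that the distances in Theorem \ref{t:intro} have the turning property. In the rest of this section, $G$ has step at most three and $d$ is a sub-Finsler distance on it.

\subsection{Correcting shortcuts}
For a geodesic $\Gamma$ in $G$, an interval $I=[a,b]$ in its domain, and a central element $z$ of the Lie algebra, put
\[
\exc(\Gamma,I,z):=d(\Gamma(a),\Gamma(b)\exp z)-(b-a).
\]
Replacing $z$ by $z'$ changes this number by at most $d(e,\exp(z-z'))$. If $I_1,\dots,I_k$ do not overlap, then the triangle inequality gives
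\begin{equation}\label{eq:sum}
z_1+\dots+z_k=0\quad\Longrightarrow\quad\sum_i\exc(\Gamma,I_i,z_i)\ge0 .
\end{equation}

Let $\z$ be a central subspace of $V_2$ or of $V_3$. Then $G/\exp\z$ is a sub-Finsler Carnot group with the same first layer and norm. If the image of $\Gamma$ in this quotient is not a geodesic, then by lifting a shorter curve we find
\begin{equation}\label{eq:shortcut}
\text{an interval $I$ and $z\in\z$ with }\exc(\Gamma,I,-z)<0 .
\end{equation}

To \emph{insert} Lie algebra elements $y_1,\dots,y_N$ at times $t_1<\dots<t_N$ in $[a,b]$ means to interrupt the control of $\Gamma|_{[a,b]}$ at each $t_i$ by the control of a shortest path from $e$ to $\exp y_i$. This increases the length by $\sum_i d(e,\exp y_i)$, and the new curve ends at
\begin{equation}\label{eq:insert}
\exp(\Ad_{\Gamma(t_1)}y_1)\cdots\exp(\Ad_{\Gamma(t_N)}y_N)\,\Gamma(b).
\end{equation}
For $v\in V_1$ we write
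\[
\z_v:=[v,V_2]+[V_1,[V_1,v]]\subset V_3 .
\]

\begin{proposition}\label{p:loops}
Let $\alpha<0<\beta$ and $R_j\to\infty$, and let $\Gamma_j:[\alpha R_j,\beta R_j]\to G$ be geodesics converging pointwise to $\Gamma:\R\to G$. Suppose that the curves $c_j(s)=\pi(\Gamma_j(R_js))/R_j$ converge pointwise to a balanced curve $c:[\alpha,\beta]\to V_1$. Then, for every $v$ in the linear span of $c$, the image of $\Gamma$ in $G/\exp\z_v$ is a geodesic.
\end{proposition}

\begin{proof}
Let $P$ be the span of $c$, and note that $c(0)=0$. Let $D$ be the set of $s\in(\alpha,\beta)\setminus\{0\}$ at which $c$ is differentiable. Since $c$ is balanced, the convex cone generated by $\{\dot c(s):s\in D\}$ lies in no closed half-space of $P$. Hence it equals $P$, and contains both $v$ and $-v$. By the Jacobi identity,
\[
2[n,[n',v]]=[n+n',[n+n',v]]-[n,[n,v]]-[n',[n',v]]+[[n,n'],v].
\]
It follows that every element of $\z_v$ is a finite sum of elements of the form
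\begin{equation}\label{eq:types}
[\dot c(s),y]\quad\text{or}\quad[n,[n,\dot c(s)]],\qquad s\in D,\ y\in V_2,\ n\in V_1 .
\end{equation}
Set $N=\dim G+1$.

\medskip\noindent\textbf{Claim.} Let $z$ be as in \eqref{eq:types} and let $\varepsilon>0$. For all sufficiently small $h>0$,
\[
\limsup_{j\to\infty}\ \exc\big(\Gamma_j,\,R_j[s+h,s+Nh],\,z\big)\le\varepsilon .
\]

\begin{proof}[Proof of Claim]
Write $R=R_j$, $t_i=R(s+ih)$ and $F_i=\pi(\Gamma_j(t_i))$ for $1\le i\le N$. The vectors
\[
w_k=\frac{F_{k+1}-F_k}{Rh},\qquad 1\le k<N,
\]
tend to $\dot c(s)$ if first $j\to\infty$ and then $h\to0$. It therefore suffices to make insertions at the times $t_i$, of total length $O((Rh)^{-1/2})$, which multiply the endpoint by $\exp z'$. Here $z'$ is to be given by the same formula as $z$, with $\dot c(s)$ replaced by a convex combination of the $w_k$.

If $z=[\dot c(s),y]$, insert $-y/(Rh)$ at $t_1$ and $y/(Rh)$ at $t_2$. We have $\Ad_{\Gamma_j(t_i)}y=y+[F_i,y]$, and $V_2\oplus V_3$ is abelian. Thus \eqref{eq:insert} gives $z'=[w_1,y]$.

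If $z=[n,[n,\dot c(s)]]$, put $n_i=\Ad_{\Gamma_j(t_i)}n$. Since $N>\dim G$, there is a nontrivial relation $\sum_i a_in_i=0$. We may assume $n\neq0$, so the first layer gives $\sum_i a_i=0$. Put $b_k=a_1+\dots+a_k$, and scale the relation so that $\sum_{k<N}b_k^2=2/(Rh)$. Insert $a_in$ at $t_i$; the total length is $O((Rh)^{-1/2})$. As $n_i\in n+[F_i,n]+V_3$, the brackets
\[
[n_i,n_l]=-[n,[n,F_l-F_i]]
\]
are central. Moreover,
\[
\sum_{i<l}a_ia_l(F_l-F_i)=-\sum_{k<N}b_k^2(F_{k+1}-F_k).
\]
By the Baker--Campbell--Hausdorff formula, the product of exponentials in \eqref{eq:insert} is $\exp z'$ with
\[
z'=\sum_i a_in_i+\frac12\sum_{i<l}a_ia_l[n_i,n_l]
=\Big[n,\Big[n,\sum_{k<N}\frac{Rh\,b_k^2}{2}\,w_k\Big]\Big].\qedhere
\]
\end{proof}

Suppose that the proposition fails, and take $I$ and $z\in\z_v$ as in \eqref{eq:shortcut}. There is $\eta>0$ such that $\exc(\Gamma_j,I,-z)<-\eta$ for large $j$. Write $z=z_1+\dots+z_k$, where $z_i$ is as in \eqref{eq:types} with parameter $s_i$. Apply the Claim successively to $z_1,\dots,z_k$ with $\varepsilon=\eta/(2k)$. Each time choose $h_i$ so small that $I_i=[s_i+h_i,s_i+Nh_i]$ avoids the points $0,s_1,\dots,s_k$ and the previous intervals. For large $j$, the intervals $I,R_jI_1,\dots,R_jI_k$ are disjoint and the sum of their excesses is negative. This contradicts \eqref{eq:sum}.
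\end{proof}

\subsection{A criterion for straightness}
The next proposition plays the role of the theorem from \cite{Ha} that infinite geodesics in step two are lines. Case 1 of the proof uses the mechanism behind Theorem \ref{t:HL}.

\begin{proposition}\label{p:straight}
Assume that the norm is strictly convex. Let $\Gamma:\R\to G$ be a geodesic with control $u$, and put $F=\pi\circ\Gamma$. Suppose that $F(R_j)/R_j\to v$ for some $R_j\to\infty$, where $\|v\|=1$ and $\z_v=0$. Then $u=v$ almost everywhere.
\end{proposition}

\begin{proof}
Let $\xi$ be a functional of norm one with $\xi(v)=1$. By strict convexity and compactness, for every $\varepsilon>0$ there is $C$ such that $\|w-v\|\le\varepsilon+C(1-\xi(w))$ for all unit vectors $w$. Hence
\begin{equation}\label{eq:mean}
\int_0^{R_j}\|u-v\|=o(R_j).
\end{equation}

We argue by induction on $\dim G$. It is enough to find a nonzero central subspace $\z$ of $V_2$ or $V_3$ with the following property: for all $z\in\z$ and $b\in\R$ there are $y_k\to0$ and $T_k>b$ such that
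\begin{equation}\label{eq:free}
\Ad_{\Gamma(T_k)^{-1}\Gamma(b)}\,y_k\to z .
\end{equation}
Indeed, inserting $y_k$ at time $b$ then shows that $\limsup_k\exc(\Gamma,[b,T_k],z)\le0$. By \eqref{eq:sum}, this rules out \eqref{eq:shortcut}. So the image of $\Gamma$ in $G/\exp\z$ is a geodesic with the same control, and the induction hypothesis applies.

Let $V'=\{x\in V_1:[x,V_2]=0\}$. Choose a complement $V''$ of $V'$ in $V_1$, and denote the $V''$-component of $x$ by $x''$.

\smallskip\noindent\emph{Case 1: $F''$ is unbounded on $[0,\infty)$.}
Choose $T_k\to\infty$ such that $\rho_k=\|F''(T_k)\|\to\infty$ and $F''(T_k)/\rho_k\to n$. Then $\z=[n,V_2]$ is nonzero. For $y\in V_2$,
\[
\Ad_{\Gamma(T_k)^{-1}\Gamma(b)}\frac{y}{\rho_k}
=\frac{y-[F''(T_k)-F''(b),y]}{\rho_k}\to-[n,y],
\]
so \eqref{eq:free} holds.

\smallskip\noindent\emph{Case 2: $F''$ is bounded on $[0,\infty)$ and $[v,V_1]\ne0$.}
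The subspace $\z=[v,V_1]$ is central, because $\z_v=0$. Fix $n\in V_1$ and $b\in\R$. Put $x(t)=F(t)-F(b)$ and $w(t)=x(t)-(t-b)v$. The curve $y(t)=\Ad_{\Gamma(t)^{-1}\Gamma(b)}n$ solves $\dot y=-[u,y]$, whence
\[
y(T)=n-[x(T),n]+\int_b^T[\dot x,[x,n]] .
\]
Since $\z_v=0$, the integrand equals $[\dot x'',[w,n]]$. Integration by parts turns the integral into
\[
[x''(T),[w(T),n]]-\int_b^T[x'',[\dot w,n]] .
\]
As $x''$ is bounded and $\dot w=u-v$, this is $o(R_j)$ for $T=R_j$, by \eqref{eq:mean}. Thus $y(R_j)/R_j\to-[v,n]$, and \eqref{eq:free} holds with $y_j=n/R_j$.

\smallskip\noindent\emph{Case 3: $[v,V_1]=0$.}
This case includes the start of the induction, and we argue directly. Fix $a<b$ and put $\theta=(b-a)/(R_j-b)$, which lies in $(0,1)$ for large $j$. Replace $u$ by $u+v$ on $[a,b]$ and by $u-\theta v$ on $[b,R_j]$. Since $v$ is central, the endpoint does not change. Using $\|u-\theta v\|\le1-\theta+\theta\|u-v\|$ and \eqref{eq:mean}, we obtain
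\[
R_j-a\le\int_a^b\|u+v\|+(R_j-b)-(b-a)+o(1).
\]
Hence $\int_a^b\|u+v\|\ge2(b-a)$, and strict convexity gives $u=v$ almost everywhere.
\end{proof}

\section{The main result}\label{s:main}

\begin{thm}\label{t:main}
Let $H$ be a Carnot group of step two, with a homogeneous distance that has the turning property. Let $G$ be a Carnot group of step at most three, with a homogeneous distance whose projected norm is strictly convex. Then every isometric embedding $f:H\to G$ is affine.
\end{thm}

We first show that $f$ is close to a homomorphism at certain large scales. The following lemma is a step-two version of a lemma of T.\ Figiel \cite{Fi}. It is closely related to the differentiability of the distance in horizontal directions \cite{LPS}.

\begin{lemma}\label{l:busemann}
Let $X\in W_1$ be a unit vector at which the norm is differentiable, with differential $\eta$. If $\phi:H\to\R$ is $1$-Lipschitz and $\phi(\exp sX)=s$ for all $s\in\R$, then $\phi=\eta\circ\pi$.
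\end{lemma}

\begin{proof}
Given $q\in H$, choose a horizontal Lipschitz curve $[0,1]\to H$ from $e$ to $q$ whose projection $y$ satisfies $\int_0^1y=0$. This can be arranged by first running back and forth along a suitable segment. For $S>0$, consider the horizontal curve starting at $\exp(-SX)$ with projection $x(t)=S(t-1)X+y(t)$. It ends at $q$, because $x(1)=y(1)$ and
\[
\frac12\int_0^1[x,\dot x]=\frac12\int_0^1[y,\dot y]+S\Big[\int_0^1y,X\Big]=\frac12\int_0^1[y,\dot y].
\]
Its length is $\int_0^1\|SX+\dot y\|=S+\eta(\pi(q))+o(1)$ as $S\to\infty$. Thus $\phi(q)\le\eta(\pi(q))$. The same argument for $-\phi$ and $-X$ gives the reverse inequality.
\end{proof}

\begin{lemma}\label{l:blowdown}
Let $f$ be as in Theorem \ref{t:main}, with $f(e)=e$. There are $R_j\to\infty$ such that $\delta_{1/R_j}\circ f\circ\delta_{R_j}$ converges locally uniformly to an isometric homogeneous homomorphism.
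\end{lemma}

\begin{proof}
Call any locally uniform limit of this form a \emph{blowdown} of $f$. Blowdowns exist by the Arzel\`a--Ascoli theorem and are isometric embeddings. By a diagonal argument, a blowdown of a blowdown of $f$ is a blowdown of $f$.

Choose a basis $X_1,\dots,X_r$ of $W_1$ consisting of unit vectors at which the norm is differentiable. Suppose that the geodesic $s\mapsto f(\exp sX_1)$ is not a line. By strict convexity its projection is not a geodesic. By Theorem \ref{t:HL}, after we pass to a blowdown of $f$, its control takes values in a hyperplane of $V_1$. It is then a geodesic in the sub-Finsler Carnot subgroup generated by that hyperplane, where we can repeat the argument. The rank drops each time, so after finitely many steps the curve is a line. It remains a line under further blowdowns. Treating $X_2,\dots,X_r$ in turn, we obtain a blowdown $g$ and unit vectors $v_i$ with $g(\exp sX_i)=\exp sv_i$.

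Let $\xi_i$ be a functional of norm one with $\xi_i(v_i)=1$. By Lemma \ref{l:busemann}, the function $\xi_i\circ\pi\circ g$ grows at unit rate along every line $s\mapsto p\exp(sX_i)$. By strict convexity, the image of every such line under $g$ has control $v_i$. Now apply Lemma \ref{l:affine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $f(e)=e$. Take $R_j$ from Lemma \ref{l:blowdown}, and let $L:W_1\to V_1$ be the linear isometric embedding induced by the limit. Thus
\begin{equation}\label{eq:L}
\pi(f(\delta_{R_j}q))/R_j\to L\pi(q)\quad\text{locally uniformly in }q.
\end{equation}

Let $\sigma:[\alpha,\beta]\to H$ be a geodesic with balanced projection, and let $X$ be the value of its control at an interior Lebesgue point. By the turning property, the vectors $X$ obtained in this way span $W_1$. After translations we may assume that the Lebesgue point is $0$ and that $\sigma(0)=e$.

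Fix $p\in H$. The controls of the geodesics $\sigma_j(s)=p\,\delta_{R_j}\sigma(s/R_j)$ tend to $X$ in $L^1_{\mathrm{loc}}(\R)$. Therefore the geodesics $\Gamma_j=f\circ\sigma_j$ converge to $\Gamma(s)=f(p\exp sX)$. Since $\delta_{1/R_j}p\to e$, it follows from \eqref{eq:L} that
\[
\pi(\Gamma_j(R_js))/R_j\to L\pi(\sigma(s))\qquad\text{and}\qquad\pi(\Gamma(R_j))/R_j\to v:=LX .
\]
The curve $L\circ\pi\circ\sigma$ is balanced, and its span contains the unit vector $v$. All the curves $\Gamma_j$ are geodesics for the sub-Finsler distance of $G$. By Proposition \ref{p:loops}, the image of $\Gamma$ in $G/\exp\z_v$ is a geodesic. Proposition \ref{p:straight}, applied in this quotient, shows that the control of $\Gamma$ is $LX$. This vector does not depend on $p$, so Lemma \ref{l:affine} completes the proof.
\end{proof}

\section{Embeddings of open sets}\label{s:local}

In this section $H$ has step at most two, $\Omega\subset H$ is open and connected, and $f:\Omega\to G$ is an isometric embedding into a target as in Theorem \ref{t:localHeis} or Theorem \ref{t:localSR}. We put $F=\pi\circ f$ and regard elements of the Lie algebra of $H$ as left-invariant vector fields.

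\subsection{Reduction to rank two}
A plane $\Pi\subset W_1$ generates a subgroup $K$ isomorphic to $\R^2$ or $\Hh^1$. A \emph{leaf} of $\Pi$ is a connected component of a set $\Omega\cap pK$. We identify it with an open subset of $K$. We say that $F$ is \emph{affine} on an open subset of a leaf if it is there an affine function of the projection to $\Pi$.

\begin{lemma}\label{l:smooth}
Every leaf has a nonempty open subset on which $F$ is $C^\infty$. If $F$ is affine on a nonempty open subset of a leaf, then it is affine on the whole leaf.
\end{lemma}

\begin{proof}
Equation \eqref{eq:PMP} is a smooth autonomous differential equation on the unit sphere, depending linearly on $\mu$. Hence its solutions satisfy $\|u^{(j)}\|\le C_j|\mu|^j$, with constants $C_j$ depending only on the target.

Let $X,Y$ be unit vectors spanning $\Pi$. Take a compact ball $B$ in the leaf and a small $r>0$. For $M\in\mathbb{N}$, let $B_M$ be the set of $p\in B$ such that, for all $j\ge0$, the derivatives of order $j+1$ of $F(p\exp sX)$ and $F(p\exp sY)$ are bounded by $C_jM^j$ on $|s|\le r$. These sets cover $B$, and they are closed by the Arzel\`a--Ascoli theorem. By Baire's theorem, one of them contains a nonempty open set $O$. Let $\psi$ be a component of $F$ multiplied by a function in $C_c^\infty(O)$. Then $X^N\psi$ and $Y^N\psi$ belong to $L^2$ for all $N$.

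If $K=\R^2$, the Fourier transform shows that $\psi$ is smooth. If $K=\Hh^1$, choose coordinates in which $X=\partial_x$ and $Y=\partial_y+x\partial_t$. Let $h(x)=\hat\psi(x,\eta,\tau)$ be the Fourier transform in $(y,t)$. Integration by parts gives $|\tau|\|h\|_2^2\le2\|h'\|_2\|(\eta+\tau x)h\|_2$. Applying H\"older's inequality to both factors, the first one on the Fourier side, we get
\[
|\tau|^N\|h\|_2^2\le2^N\|h^{(N)}\|_2\,\|(\eta+\tau x)^Nh\|_2 .
\]
The right-hand side is integrable in $(\eta,\tau)$, so $\partial_t^j\psi\in L^2$ for all $j$. Since $x$ is bounded on the support, $|\eta|\le|\eta+\tau x|+C|\tau|$, and so $\partial_y^j\psi\in L^2$ as well. Thus $\psi$ lies in all Sobolev spaces and is smooth.

For the second assertion, note that a solution of \eqref{eq:PMP} which is constant on an interval is constant. Let $F_0$ be affine, and suppose that the interior $O$ of $\{F=F_0\}$ in the leaf is nonempty. Then $F=F_0$ on every horizontal segment in the leaf that starts in $O$. As this also applies to all nearby segments, the endpoint lies in $O$. By Chow's theorem, $O$ is the whole leaf.
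\end{proof}

\begin{lemma}\label{l:planes}
Let $\mathcal P$ be a family of planes that span $W_1$ and whose brackets $[\Pi,\Pi]$ span $W_2$. If $F$ is affine on all leaves of all $\Pi\in\mathcal P$, then $f$ is the restriction of an affine map.
\end{lemma}

\begin{proof}
The map $F$ is locally constant in the central directions $[\Pi,\Pi]$. Hence locally $F=\Phi\circ\pi$, where $\Phi$ is Lipschitz and preserves the speed of line segments. If $X\in\Pi\in\mathcal P$, then for small $s$ we have $\Phi(x+sX)=\Phi(x)+sv(x)$ with a Lipschitz map $v$. For $Y\in W_1$ and three fixed small values of $s$, it follows that
\[
\|\partial_Y\Phi+s\,\partial_Yv\|=\|Y\|
\]
almost everywhere on every segment in direction $Y$. By strict convexity, $\partial_Yv=0$. So $XF$ is locally constant, hence constant on $\Omega$, and Lemma \ref{l:affine} applies.
\end{proof}

\subsection{Heisenberg targets}
The proof uses a symmetric cubic form, analogous to the classical one of a Lagrangian submanifold.

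\begin{proof}[Proof of Theorem \ref{t:localHeis}]
Let $X,Y\in W_1$ span a plane $\Pi$, and put $Z=[X,Y]$, which may be zero. By Lemmas \ref{l:smooth} and \ref{l:planes}, it suffices to show that $F$ is affine on any connected open subset $O$ of a leaf on which it is smooth.

Write the bracket of the target as $[v,w]=\omega(v,w)Z'$ with $\omega$ symplectic, and write $f=\exp(F+hZ')$. Put $a=\omega(XF,YF)$. At almost every point of $O$, the Pansu differential of $f|_O$ is isometric and maps $\exp Z$ to $\exp(aZ')$. This determines $|a|$, so $a$ is constant by continuity.

For $v\in\Pi$, horizontality means that $vh=\frac12\omega(F,vF)$. In the sense of distributions we get $Zh=a+\frac12\omega(F,ZF)$, and then
\[
0=[v,Z]h=\omega(vF,ZF).
\]
It follows that
\[
C(u,v,w):=\omega(uvF,wF),\qquad u,v,w\in\Pi,
\]
is symmetric in $u$ and $v$. It is also symmetric in $v$ and $w$, because $\omega(vF,wF)$ is constant. So $C$ is totally symmetric.

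Fix a point of $O$ and put $q(v)=C(v,v,v)$. For a unit vector $v\in\Pi$, equation \eqref{eq:PMP} gives a number $\lambda$ such that
\[
g_{vF}(v^2F,\cdot)=\lambda\,\omega(vF,\cdot).
\]
Since $\omega$ is nondegenerate and $\|vF\|=1$, we have $|\lambda|\lesssim\|v^2F\|$, uniformly in $v$. Evaluating the equation on $v^2F$ gives $\|v^2F\|^2\lesssim|\lambda|\,|q(v)|$. Therefore
\begin{equation}\label{eq:cubic}
\|v^2F\|\lesssim|q(v)| .
\end{equation}
By the symmetry of $C$, the differential of $q$ at $v$ is $w\mapsto3\omega(v^2F,wF)$. So \eqref{eq:cubic} and homogeneity imply $|dq|\lesssim|q|$ on a circle around the origin in $\Pi$. As $q$ is odd, it has a zero on this circle, and Gronwall's inequality gives $q\equiv0$. Hence $v^2F=0$ on $O$ for all $v\in\Pi$.

By polarization, $XYF=-YXF=\frac12ZF$, so $X^2YF=\frac12XZF$. On the other hand, $X^2Y=YX^2+2XZ$ gives $X^2YF=2XZF$. Thus $X^2YF=0$. So $YF$ is affine along the lines in direction $X$, and it has constant norm. Strict convexity yields $XYF=0$, and hence $YXF=0$. We conclude that $XF$ and $YF$ are constant on $O$.
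\end{proof}

\subsection{Sub-Riemannian targets of step two}
Here we use that the control of a geodesic in the target contains a bounded number of frequencies. As in Kronecker's criterion for linear recurrences, this forces a Hankel determinant to vanish.

\begin{proof}[Proof of Theorem \ref{t:localSR}]
If $H$ has a Euclidean factor, then it is a sub-Riemannian product $H_0\times\R$. Let $\gamma:(0,1)\to\Hh^1$ be a sub-Riemannian geodesic over a circular arc. The map $(p,s)\mapsto(p,\gamma(s))$ embeds $H_0\times(0,1)$ isometrically into $H_0\times\Hh^1$, and it is not affine. Thus (2) implies (1).

Assume (1). Let $\mathcal P$ consist of the planes with an orthonormal basis $X,Y$ such that $J_\nu X=Y$ and $J_\nu Y=-X$ for some $\nu\in W_2^*$. The image of each skew-symmetric map $J_\nu$ is a sum of such planes. By (1), the maps $J_\nu$ have no common kernel, so the planes span $W_1$. Every $\nu\ne0$ is nonzero on $[\Pi,\Pi]$ for one of these planes, so their brackets span $W_2$. By Lemmas \ref{l:smooth} and \ref{l:planes}, it suffices to show that $F$ is affine on any connected open subset $O$ of a leaf of $\Pi\in\mathcal P$ on which it is smooth.

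Let $X,Y$ be a basis of $\Pi$ as above and let $\phi$ be a component of $F$. Put $E=X-\mathrm{i}Y$ and $N=\dim V_1+1$.

\medskip\noindent\textbf{Claim 1.} $E^N\phi=0$ on $O$.

\smallskip
For $p\in O$, $\zeta\in\C$ and $\kappa\in\R$, let $\gamma$ be the horizontal curve with $\gamma(0)=p$ and control $\zeta e^{\mathrm{i}\kappa s}E+\bar\zeta e^{-\mathrm{i}\kappa s}\bar E$. This control solves $\dot u=J_{\kappa\nu}u$. So $\gamma$ has constant speed and is length minimizing near $0$, and the same holds for $f\circ\gamma$. The control of $f\circ\gamma$ therefore solves a linear system with constant coefficients in $V_1$. By the Cayley--Hamilton theorem, the numbers $m_j=(\phi\circ\gamma)^{(j)}(0)$, $j\ge1$, satisfy a linear recurrence of order $N-1$. Hence
\[
\det(m_{a+b})_{a,b=1}^N=0 .
\]
By the chain rule, $m_j$ is the value at $p$, for $\eta=\bar\zeta$, of
\[
\big(\zeta E+\eta\bar E+\mathrm{i}\kappa(\zeta\partial_\zeta-\eta\partial_\eta)\big)^j\phi .
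\]
The determinant formed from these expressions is a polynomial in $(\zeta,\eta,\kappa)$. It vanishes whenever $\eta=\bar\zeta$ and $\kappa\in\R$, so it vanishes identically. Taking $\eta=0$ and $\kappa=-\mathrm{i}$ gives
\[
\det\big((\zeta E+\zeta\partial_\zeta)^{a+b}\phi\big)_{a,b=1}^N=0\quad\text{on }O.
\]
Since $E$ is a derivation, $e^{\zeta E}$ is an automorphism of the ring of formal power series $C^\infty(O,\C)[[\zeta]]$. It satisfies $e^{\zeta E}(\zeta E+\zeta\partial_\zeta)=\zeta\partial_\zeta\, e^{\zeta E}$. Applying it, and writing $c_l=E^l\phi/l!$, we obtain
\[
\det\Big(\sum_{l\ge1}l^{a+b}c_l\zeta^l\Big)_{a,b=1}^N=0 .
\]
By the Cauchy--Binet formula, the coefficient of $\zeta^{1+2+\dots+N}$ is $c_1\cdots c_N$ times the square of the nonzero Vandermonde determinant $\det(l^a)_{a,l=1}^N$. Hence the closed sets $\{c_l=0\}$, $1\le l\le N$, cover $O$. The union of their interiors is dense, and $E^N\phi=0$ on it. This proves Claim 1.

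\medskip\noindent\textbf{Claim 2.} $\phi$ is a polynomial in exponential coordinates.

\smallskip
As $\phi$ is real, also $\bar E^N\phi=0$. The operator $T=[E,\bar E]$ is central, and with $D=\bar EE$ we have
\[
\bar E^NE^N=\prod_{j=0}^{N-1}(D-jT),\qquad E^N\bar E^N=\prod_{j=1}^{N}(D+jT).
\]
These are coprime homogeneous polynomials in the commuting operators $D$ and $T$. The ideal they generate contains a power $T^M$, so $T^M\phi=0$.

A word of length $l\ge2N$ in $E,\bar E$ can be reordered to end in $E^N$ or $\bar E^N$, up to terms which are $T$ times a word of length $l-2$. By induction, all words of length $2N+2M$ annihilate $\phi$. The same then holds for words in $X,Y$. Finally, if $X\psi$ and $Y\psi$ are polynomials on $O$, then so are $[X,Y]\psi$, all partial derivatives of $\psi$, and $\psi$ itself. Claim 2 follows by descending induction on the length of words.

\medskip
Thus $XF$ and $YF$ are polynomial maps of constant Euclidean norm. They are therefore constant, and $F$ is affine on $O$.
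\end{proof}

\section{Examples}\label{s:examples}

\subsection{Distances with the turning property}

\begin{ex}\label{ex:turning}
Let $H$ be a sub-Finsler Carnot group of step two. A geodesic from $e$ to a point of $\exp W_2\setminus\{e\}$ has a closed projection, which spans a subspace of dimension at least two. Hence every sub-Finsler distance on $\Hh^1$ has the turning property.

In general, the span of the balanced projections is invariant under isometric homogeneous automorphisms. So the turning property holds whenever these act irreducibly on $W_1$. This applies to the standard sub-Riemannian free groups of step two. It also applies to $\Hh^m$ with the sub-Finsler distance of any $\ell^p$ norm, by using permutations of the coordinate planes $(x_i,y_i)$ and quarter turns in each of them. In particular, Theorem \ref{t:intro} follows from Theorem \ref{t:main}.
\end{ex}

\subsection{Nonlinear embeddings}
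Let $d_{SR}$ be the standard sub-Riemannian distance on $\Hh^m$, and let $x_1$ be the first coordinate.

\begin{ex}
Consider the homogeneous distance
\[
d(p,q)=\big(d_{SR}(p,q)^2+|x_1(p)-x_1(q)|^2\big)^{1/2}
\]
on $\Hh^m$. Let $\gamma$ be an infinite geodesic in the sub-Riemannian Engel group $\mathbb{E}$ which is not a line \cite{AS}. Then $p\mapsto(p,\gamma(x_1(p)))$ is a non-affine isometric embedding of $(\Hh^m,d)$ into the sub-Riemannian product $\Hh^m\times\mathbb{E}$. So the turning property cannot be omitted from Theorem \ref{t:main}.

Using instead a geodesic in $\Hh^1$ over a circular arc, we get a non-affine isometric embedding of a connected open set into $\Hh^m\times\Hh^1$. So Theorem \ref{t:localHeis} does not extend to all targets of step two, and Theorem \ref{t:localSR} does not extend to all homogeneous distances on the source.
\end{ex}

\begin{ex}
As in \cite[Section 5.2]{BFS}, the map $p\mapsto(p,\sin x_1(p))$ embeds $(\Hh^m,d_{SR})$ isometrically into $\Hh^m\times\R$ with the maximum of the two distances. So strict convexity cannot be omitted from Theorem \ref{t:main}.
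\end{ex}

The last example shows that Theorem \ref{t:localHeis} fails for general strictly convex norms.

\begin{proposition}
Equip $\Hh^2$ with the sub-Finsler distance of the strictly convex norm $\|z\|=|z|+|\operatorname{Im}z_2|$ on $V_1=\C^2$. Then a Euclidean disc of diameter $1/2$ admits a non-affine isometric embedding into $\Hh^2$.
\end{proposition}

\begin{proof}
Write $\omega(z,z')=\langle\mathrm{i}z,z'\rangle$, with the real inner product. The map $F(s,r)=(-\mathrm{i}e^{\mathrm{i}s},r)$ satisfies $F^*\omega=0$. So it has a horizontal lift $f:\R^2\to\Hh^2$, which preserves lengths and is not affine. We show that the image of a segment of length $T\le1/2$, with unit direction $(a,b)$, is length minimizing.

Its control is $u(t)=(ae^{\mathrm{i}(s_0+at)},b)$ for $t\in[0,T]$, and $\xi(t)=u(t)+(0,\mathrm{i}abt)$ satisfies $\dot\xi=\mathrm{i}au$. Parametrize a competitor with the same endpoints on $[0,T]$ so that its control $u+\dot w$ has constant Euclidean norm $\rho$. Here $w(0)=w(T)=0$ and $2\int\omega(w,u)+\int\omega(w,\dot w)=0$. Hence
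\[
\int\langle\xi,\dot w\rangle=a\int\omega(w,u)=-\frac a2\int\omega(w,\dot w)\ge-\frac T2\int|\dot w|^2 .
\]
With $\ell=\int|\operatorname{Im}\dot w_2|$, it follows that
\[
T(\rho^2-1)=2\int\langle u,\dot w\rangle+\int|\dot w|^2\ge-2T\ell\ge-\ell .
\]
The competitor has length $T\rho+\ell$. This is at least $T$ if $\rho\ge1$, and at least $T\rho^2+\ell\ge T$ otherwise.
\end{proof}

\section{Final comments}\label{s:final}

An affine map which is isometric on a nonempty open set is isometric everywhere, by homogeneity. So the local embeddings in Theorem \ref{t:localHeis} and in Theorem \ref{t:localSR}(2) extend to isometric embeddings of the whole group.

The natural statement that we have not reached is that every isometric embedding of a sub-Riemannian Carnot group without Euclidean factor into a sub-Riemannian Carnot group of any step is affine. We have neither a proof nor a counterexample. Theorem \ref{t:main} falls short of it in two respects. First, from step four on, the insertions in Proposition \ref{p:loops} create errors in the higher layers which we do not control. Second, we assume that the source has step two and the turning property, and not only that it has no Euclidean factor. We also leave open whether strict convexity suffices in Theorem \ref{t:localHeis} when the source is a Heisenberg group.

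\begin{thebibliography}{99}

\bibitem{ABB} A.~Agrachev, D.~Barilari and U.~Boscain, \emph{A comprehensive introduction to sub-Riemannian geometry}, Cambridge University Press, 2020.

\bibitem{AS} A.~A.~Ardentov and Yu.~L.~Sachkov, \emph{Cut time in sub-Riemannian problem on Engel group}, ESAIM Control Optim. Calc. Var. \textbf{21} (2015).

\bibitem{BC} Z.~M.~Balogh and A.~Calogero, \emph{Infinite geodesics of sub-Finsler distances in Heisenberg groups}, Int. Math. Res. Not. IMRN (2021); arXiv:1807.10369.

\bibitem{BFS} Z.~M.~Balogh, K.~F\"assler and H.~Sobrino, \emph{Isometric embeddings into Heisenberg groups}, Geom. Dedicata \textbf{195} (2018); arXiv:1706.02077.

\bibitem{BD} A.~Bravo-Doddoli, \emph{Metric lines in Engel-type groups}, arXiv:2405.08186.

\bibitem{Fi} T.~Figiel, \emph{On nonlinear isometric embeddings of normed linear spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{16} (1968).

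\bibitem{Ha} E.~Hakavuori, \emph{Infinite geodesics and isometric embeddings in Carnot groups of step 2}, SIAM J. Control Optim. \textbf{58} (2020), 447--461.

\bibitem{HL} E.~Hakavuori and E.~Le Donne, \emph{Blowups and blowdowns of geodesics in Carnot groups}, J. Differential Geom. \textbf{123} (2023); arXiv:1806.09375.

\bibitem{Ki} I.~Kishimoto, \emph{Geodesics and isometries of Carnot groups}, J. Math. Kyoto Univ. \textbf{43} (2003), 509--522.

\bibitem{KL} V.~Kivioja and E.~Le Donne, \emph{Isometries of nilpotent metric groups}, J. \'Ec. polytech. Math. \textbf{4} (2017).

\bibitem{LO} E.~Le Donne and A.~Ottazzi, \emph{Isometries of Carnot groups and sub-Finsler homogeneous manifolds}, J. Geom. Anal. \textbf{26} (2016); arXiv:1210.5097.

\bibitem{LPS} E.~Le Donne, A.~Pinamonti and G.~Speight, \emph{Universal differentiability sets and maximal directional derivatives in Carnot groups}, J. Math. Pures Appl. \textbf{121} (2019).

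\bibitem{LM} G.~P.~Leonardi and R.~Monti, \emph{End-point equations and regularity of sub-Riemannian geodesics}, Geom. Funct. Anal. \textbf{18} (2008).

\bibitem{Pa} P.~Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. (2) \textbf{129} (1989), 1--60.

\end{thebibliography}

\end{document}
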